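\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[A Hurewicz Bound over Non-Amenable Groups]{Finite-to-One Maps into Cubical Shifts over Non-Amenable Groups with a Hurewicz Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
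Let a countable group $G$ act on a compact metrizable space $X$, and let $m$ be the dynamical dimension of the action in the sense of Meyerovitch. For a large class of actions of groups which need not be amenable, we construct for every integer $D>m$ an equivariant continuous map $X\to([0,1]^D)^G$ with at most $\lfloor D/(D-m)\rfloor$ points in each fiber. This gives the sharp embedding theorem when $D>2m$. The result applies to every action of $\SL_n(\Z)$, $n\ge3$, in which one elementary matrix has the marker property, and similarly to mapping class groups and direct products. It also applies to every action of a torsion-free lattice in a higher-rank simple Lie group which has an infinite odometer factor. The proof does not tile the orbits of $G$. It confines the failure of the bound to sets of small measure, and then moves the information on these sets along real-valued flows.
\end{abstract}

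\maketitle

\section{Introduction}

The model for our results is the following theorem of Hurewicz \cite[p.~124]{Kur68}.

\begin{thm}[Hurewicz]
A compact metrizable space of covering dimension $m<D$ admits a continuous map into $[0,1]^D$ none of whose fibers has more than $\lfloor D/(D-m)\rfloor$ points.
\end{thm}

For $D>2m$ the bound is $1$, and one obtains the Menger--N\"obeling embedding theorem. In the dynamical version of the problem, a countable group $G$ acts on $X$, maps are equivariant, and the cube becomes the shift $([0,1]^D)^G$.

For $G=\Z$ the problem is well understood. After the work of Lindenstrauss \cite{Lin99}, Gutman and Tsukamoto \cite{GT20} embedded every minimal system of mean dimension less than $D/2$. Levin \cite{Lev23} constructed finite-to-one maps, and Gutman and Wang \cite{GW26} reached the bound $\lfloor D/(D-m)\rfloor$ for systems with the marker property. The sharp embedding theorem has been extended to $\Z^k$-actions with the marker property \cite{GQT19}, and to actions of amenable groups with the uniform Rokhlin property and comparison (URPC) \cite{Nar24b,GuL26}. These proofs work on F\o lner sets.

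The purpose of this paper is to prove the Hurewicz bound, and with it the sharp embedding theorem, for groups which have no F\o lner sets. We measure the size of an action by Meyerovitch's \emph{dynamical dimension} $\dim(X,G)$ \cite{Mey26}. It is defined for every countable group. It equals mean dimension for actions of amenable groups with the uniform Rokhlin property, and in particular for $\Z^k$-actions with the marker property \cite[Section~9]{Mey26}.

\begin{defn}
An action of $G$ on a compact metrizable space $X$ \emph{satisfies the Hurewicz bound} if, for every integer $D>m:=\dim(X,G)$, there is an equivariant continuous map $\pi:X\to([0,1]^D)^G$ with
\[
\#\pi^{-1}(z)\le\left\lfloor\frac{D}{D-m}\right\rfloor\qquad\text{for every }z\in([0,1]^D)^G .
\]
In particular, such an action embeds into $([0,1]^D)^G$ whenever $m<D/2$.
\end{defn}

\begin{mainthm}\label{main1}
Let a countable group $G$ act on a compact metrizable space $X$. Let $S\subset G$ be a nonempty set of elements, each of which acts as a homeomorphism with the marker property. Assume that
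\begin{enumerate}
\item the graph on $S$ whose edges are the commuting pairs is connected;
\item the normalizers of the subgroups $\langle s\rangle$, $s\in S$, generate $G$ (for instance, $S$ generates $G$).
\end{enumerate}
Then the action satisfies the Hurewicz bound.
\end{mainthm}

For $G=\Z$ this is \cite[Main Theorem~1]{GW26}. Here are some other cases.
\begin{itemize}
\item $G=\SL_n(\Z)$ with $n\ge3$, and $S$ consists of the elementary matrices $e_{ij}$. They are conjugate, so it is enough that one of them has the marker property.
\item $G$ is the mapping class group of a closed orientable surface of genus at least $2$, and $S$ consists of the Dehn twists about nonseparating curves. Again one twist is enough.
\item $G=\Gamma\times\Z$ with $\Gamma$ an arbitrary countable group, or $G$ is a braid group, and $S$ consists of one central element.
\item $G=\Gamma_1\times\Gamma_2$, and $S$ consists of one element from each factor.
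\end{itemize}

\subsection{Marker subgroups.}
Main Theorem~\ref{main1} is a case of a more general statement. The marker property and comparison are recalled in Section~\ref{sec:pre}. Call $K\le G$ a \emph{marker subgroup} if $K$ is infinite and amenable, and its action on $X$ has the marker property and comparison. Call two marker subgroups \emph{adjacent} if both lie in an amenable subgroup whose action on $X$ has comparison.

\begin{mainthm}\label{main2}
Let a countable group $G$ act on a compact metrizable space $X$. Suppose that there is a nonempty family $\mathcal K$ of marker subgroups, connected under adjacency, whose normalizers generate $G$. Then the action satisfies the Hurewicz bound.
\end{mainthm}

\begin{proof}[Proof: Main Theorem~\ref{main2} implies Main Theorem~\ref{main1}]
By Proposition~\ref{prop:abelian}, every action of a finitely generated abelian group has comparison. So the groups $\langle s\rangle$, $s\in S$, are marker subgroups, and commuting elements generate adjacent ones.
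\end{proof}

Taking $\mathcal K=\{G\}$, we get the Hurewicz bound for every action of an infinite amenable group with the marker property and comparison. No Rokhlin towers are assumed. In the next corollary the condition on $\mathcal K$ becomes purely algebraic.

\begin{cor}\label{cor:factor}
Let $\mathcal K$ be a nonempty family of infinite amenable subgroups of $G$ whose normalizers generate $G$. Assume that the graph on $\mathcal K$ joining subgroups with infinite intersection is connected. Then every action of $G$ with a free finite-dimensional factor satisfies the Hurewicz bound.
\end{cor}

\begin{proof}
Every free action of a countably infinite amenable group on a finite-dimensional compact metrizable space is almost finite \cite{GlL26}, and so has URPC. The property URPC passes to extensions and implies the marker property \cite[Section~3]{Nar24b}. Let $K\le G$ be infinite and amenable. Applying these facts to the actions of $K\times\Z/l\Z$ on $X\times\Z/l\Z$, $l\in\N$, we see that $K$ is a marker subgroup. If $K\cap K'$ is infinite, it is adjacent to both $K$ and $K'$. Add these intersections to $\mathcal K$ and apply Main Theorem~\ref{main2}.
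\end{proof}

The corollary covers all groups with an infinite amenable normal subgroup. It also covers $\SL_2(\Z[1/p])$, where $\mathcal K$ consists of the upper and lower triangular subgroups.

\subsection{Odometer factors.}
A second method needs no amenable subgroups. Write $r(H)$ for the least number of generators of a group $H$.

\begin{mainthm}\label{main3}
Let $G$ be finitely generated, and let $H_0>H_1>\cdots$ be a strictly decreasing sequence of finite-index subgroups with $r(H_n)/[G:H_n]\to0$. Then every action of $G$ on a compact metrizable space which factors onto the odometer $\varprojlim G/H_n$ satisfies the Hurewicz bound.
\end{mainthm}

The hypothesis says that the rank gradient \cite{Lac05} of the sequence is zero. By a theorem of Fr\k{a}czyk, Mellick and Wilkens \cite{FMW23}, this holds for every such sequence when $G$ is a torsion-free lattice, cocompact or not, in a simple real Lie group of rank at least $2$.

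The thresholds in these theorems cannot be improved. A finite-to-one map can exist only if $m\le D$. For every infinite residually finite group, the constant $1/2$ in the embedding statement is optimal among actions with a free odometer factor. See Section~\ref{sec:sharp}.

\subsection{Relation to earlier work.}
We know of three earlier embedding theorems that apply to non-amenable groups. They concern finite-dimensional spaces \cite{GLM25}, distal actions \cite{Mey26}, and topologically amenable actions of groups containing a non-abelian free group \cite{Nar24b}. Actions of the last kind have no invariant measures. For $\Z$, Shi \cite{Shi26} proved the sharp embedding theorem for dynamical dimension without markers, and \cite{GW26} reports a generic version of the Hurewicz bound under the marker property.

Our proof has two parts. The first works for every group. It gives a map which violates the Hurewicz bound, at each scale, only on a closed set of arbitrarily small measure. This part extends Meyerovitch's almost embedding theorem \cite[Section~10]{Mey26} from pairs to tuples and adds a minimax argument. Like \cite{Lev23,Mey26}, it uses Kolmogorov--Ostrand covers.

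The second part records the points of the exceptional sets in a small reserved part of the shift. The idea of writing on a marker set with otherwise unused values is taken from \cite{Nar24b}. The difficulty is to carry the information there. The Hahn--Banach theorem gives a way to carry it in fractional amounts, and we make this usable in two ways.
\begin{itemize}
\item For Main Theorem~\ref{main2} we round the amounts along marker subgroups. Chains of commuting elements were used by Gaboriau \cite{Gab00} to compute cost, see also \cite{AGN17}. Division along a normal subgroup appears in \cite{Nar24a}.
\item For Main Theorem~\ref{main3} we store the information in polynomials whose orders of vanishing follow the flow. The construction is modeled on twisting line bundles on nodal curves. Linear compression of sparse data was used for $\Z$ in \cite{Shi26}.
\end{itemize}

Our theorems assert existence, not genericity. They do not apply to non-abelian free groups, and they leave open the case of an arbitrary amenable group when only the marker property is assumed.

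Section~\ref{sec:pre} contains definitions and tools. Section~\ref{sec:main} states the main proposition and derives Main Theorems~\ref{main2} and~\ref{main3} from it. Sections~\ref{sec:round} and~\ref{sec:poly} develop the two methods of transport, and Section~\ref{sec:proof} proves the main proposition. Section~\ref{sec:sharp} treats sharpness.

\section{Preliminaries}\label{sec:pre}

Throughout, $G$ is a countable group acting by homeomorphisms on a compact metric space $(X,d)$, and $\N=\{1,2,\dots\}$. For $H\le G$, let $\M(H)$ be the compact convex set of $H$-invariant Borel probability measures on $X$. The set $\M(G)$ may be empty, and a supremum over the empty set is taken to be $0$. Put $\capa(A)=\sup_{\mu\in\M(G)}\mu(A)$.

For a function $f$ on $X$ write $gf=f\circ g^{-1}$ and $f^G(x)=(f(gx))_{g\in G}$. The map $f^G$ is equivariant for the shift $(hz)_g=z_{gh}$.

We often use Dini's theorem in the following form. If upper semicontinuous functions on a compact space decrease pointwise, then their maxima decrease to the maximum of the limit. Since $\mu\mapsto\mu(A)$ is upper semicontinuous for closed $A$, a strict upper bound on $\capa(A)$ persists for small closed neighborhoods of $A$.

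\subsection{Dynamical dimension.}
For a finite open cover $\mathcal V$ of $X$, let $\ord(\mathcal V,x)$ be the number of members containing $x$, minus one. Following \cite{Mey26}, set
\[
\dim(X,G)=\sup_{\mathcal U}\ \inf_{\mathcal V\text{ refining }\mathcal U}\ \sup_{\mu\in\M(G)}\int\ord(\mathcal V,x)\,d\mu(x),
\]
where $\mathcal U$ and $\mathcal V$ are finite open covers. When $\M(G)=\varnothing$ our convention gives $0$, where \cite{Mey26} has $-\infty$.

\begin{lem}[Kolmogorov--Ostrand approximation]\label{lem:ostrand}
Let $D\in\N$, $\eps>0$ and $m'>\dim(X,G)$. For a dense set of maps $f=(f_1,\dots,f_D)\in C(X,[0,1]^D)$ there are Borel sets $N_1,\dots,N_D\subset X$ such that
\begin{enumerate}
\item $\sum_i\mu(N_i)\le m'$ for all $\mu\in\M(G)$;
\item if $x,y\notin N_i$ and $f_i(x)=f_i(y)$, then $d(x,y)<\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $f$ and $\delta>0$. Choose an open cover $\mathcal V=\{V_1,\dots,V_q\}$ with $\int\ord(\mathcal V,x)\,d\mu\le m'$ for all $\mu\in\M(G)$, such that each $V_v$ has diameter less than $\eps$ and each $f_i$ varies by less than $\delta$ on it. Take a subordinate partition of unity $(\phi_v)$, and put $\sigma_0=0$ and $\sigma_v=\phi_1+\dots+\phi_v$. Let $(a_i,b_i)$, $1\le i\le D$, be disjoint nonempty intervals in $(0,1)$. Define
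\[
C_{i,v}=\{x:\sigma_{v-1}(x)\le a_i,\ \sigma_v(x)\ge b_i\},\qquad N_i=X\setminus\bigcup_vC_{i,v}.
\]
For fixed $i$ the sets $C_{i,v}\subset V_v$ are closed and disjoint. If $x\in N_i$, then some $\sigma_v(x)$ lies in $(a_i,b_i)$. The numbers $\sigma_v(x)$ take at most $\ord(\mathcal V,x)$ values in $(0,1)$, and this gives (1). By the Tietze theorem we can change $f_i$ by at most $2\delta$ so that it takes distinct constant values on the sets $C_{i,v}$. This gives (2).
\end{proof}

\subsection{Fractional transport.}
The following standard consequence of the Hahn--Banach theorem replaces averaging over F\o lner sets.

\begin{lem}\label{lem:transport}
Let $f\ge0$ be continuous and $a>0$. Suppose that $\int f\,d\mu<a$ for all $\mu\in\M(G)$. Then there are finitely many continuous $f_i\ge0$ and $g_i\in G$ with $\sum_if_i=f$ and $\sum_ig_if_i<a$ everywhere.
\end{lem}

\begin{proof}
The functions $\sum_i g_if_i$ obtained from decompositions of $f$ form a convex set $\mathcal C\subset C(X)$. Suppose that $\mathcal C$ misses the open convex set $\{h:h<a\}$. By separation there is a probability measure $\lambda$ with $\int h\,d\lambda\ge a$ for all $h\in\mathcal C$. For finite $F\subset G$, let $\lambda_F$ be the infimum of the measures $g^{-1}\lambda$, $g\in F$. The Riesz--Kantorovich formula gives
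\[
\int f\,d\lambda_F=\inf\Bigl\{\sum_{g\in F}\int gf_g\,d\lambda:\ f_g\ge0\text{ continuous},\ \sum_{g\in F}f_g=f\Bigr\}\ge a .
\]
As $F$ increases to $G$, the measures $\lambda_F$ decrease to the infimum $\lambda_G$ of all translates of $\lambda$. This measure is invariant, has mass at most $1$, and satisfies $\int f\,d\lambda_G\ge a$. Its normalization contradicts the hypothesis.
\end{proof}

\subsection{Markers and comparison.}
Let $K\le G$. An open set $U$ is \emph{$K$-syndetic} if $KU=X$. Finitely many of its $K$-translates then cover $X$, so $\nu(U)$ has a positive lower bound over $\nu\in\M(K)$. The action of $K$ has the \emph{marker property} if for every finite $F\subset K$ there is a $K$-syndetic open set $U$ whose translates $gU$, $g\in F$, are pairwise disjoint. After shrinking $U$ we may assume that the sets $g\overline U$ are pairwise disjoint. Then $\nu(\overline U)\le1/\#F$ for all $\nu\in\M(K)$. A homeomorphism has the marker property if the $\Z$-action it generates does.

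A set $A=\bigcup_jA_j\times\{j\}\subset X\times\N$ is \emph{bounded} if only finitely many $A_j$ are nonempty. We put $\mu(A)=\sum_j\mu(A_j)$ and identify $X$ with $X\times\{1\}$. Disjoint unions of bounded sets are formed by relabeling the second coordinate.

Let $A$ be closed and $B$ open, both bounded, and let $H\le G$. Write $A\prec_HB$ if there are finitely many open $U_l\subset X$, indices $i_l,j_l\in\N$ and elements $g_l\in H$ such that the sets $U_l\times\{i_l\}$ cover $A$ and the sets $g_lU_l\times\{j_l\}$ are pairwise disjoint subsets of $B$. This relation respects disjoint unions. If $A\prec_HB$ and $\overline B\prec_HC$, then $A\prec_HC$.

The action of an amenable group $H$ has \emph{comparison} if $A\prec_HB$ whenever $\nu(A)<\nu(B)$ for all $\nu\in\M(H)$. This is the multiset form of the notion in \cite{Ker20}. It amounts to comparison of ordinary subsets for the actions of $H\times\Z/l\Z$ on $X\times\Z/l\Z$, for all $l$.

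The proof of the next proposition uses the greedy matching of Naryshkin \cite[Lemma~3.1]{Nar22}.

\begin{prop}\label{prop:abelian}
Every action of a finitely generated abelian group $H$ on a compact metrizable space has comparison.
\end{prop}

\begin{proof}
Replacing $H$ by $H\times\Z/l\Z$, we may assume that $A,B\subset X$. Put $O=X\setminus B$. By upper semicontinuity there is $\gamma>0$ such that
\begin{equation}\label{eq:gap}
\nu(A)+\nu(O)<1-\gamma\qquad(\nu\in\M(H)).
\end{equation}
A \emph{move} by $g\in H$ uses a closed neighborhood $A^+$ of $A$, and replaces the closed sets $A,O$ by
\[
A'=A\cap g^{-1}O,\qquad O'=O\cup gA^+ .
\]
The open set $\operatorname{Int}A^+\setminus g^{-1}O$ covers $A\setminus A'$, and $g$ maps it into $O'\setminus O$. So $A'\prec_HX\setminus O'$ implies $A\prec_HX\setminus O$. It is therefore enough to make $A$ empty in finitely many moves. Checking the cases $y\in O$ and $y\notin O$ gives
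\begin{equation}\label{eq:move}
1_{A'}(g^{-1}y)+1_{O'}(y)\le1_{A^+}(g^{-1}y)+1_O(y)\qquad(y\in X).
\end{equation}

By \eqref{eq:move} and Dini's theorem, a move preserves \eqref{eq:gap} if $A^+$ is small enough. Move in this way by every element of $H$ in turn. We obtain decreasing sets $A_n$ and increasing sets $O_n$, and $A_\infty=\bigcap A_n$ satisfies $HA_\infty\subset\bigcup O_n$. The last set has measure at most $1-\gamma$. Hence $A_\infty$ is null for every ergodic measure, and so for every invariant measure. By Dini's theorem $\sup_\nu\nu(A_n)\to0$.

Write $H=\Z^b\times T$ with $T$ finite. After finitely many moves we have $\nu(A)<2^{-b}\gamma$ and $\nu(O)<1-\gamma$ for all $\nu\in\M(H)$. The sets $F_n=[-n,n]^b\times T$ form a F\o lner sequence with $\#F_{2n}\le2^b\#F_n$. Limits of orbit averages over $F_n$ are invariant measures, and $A,O$ are closed. So for large $n$,
\begin{equation}\label{eq:count}
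\sum_{h\in F_{2n}}1_A(hx)+\sum_{h\in F_n}1_O(hx)<\#F_n\qquad(x\in X).
\end{equation}
By Dini's theorem this remains true with a small $A^+$ in place of $A$. If $g\in F_n$, then $g^{-1}F_n\subset F_{2n}$, so by \eqref{eq:move} the move by $g$ preserves \eqref{eq:count}. Move by every $g\in F_n$. A point $x$ of the final set $A$ would have $F_nx\subset O$, contradicting \eqref{eq:count}.
\end{proof}

\section{Main Proposition}\label{sec:main}

The main proposition says that the points of sufficiently small sets can be recorded by one real function with small support. The support is fixed before the small sets are given.

\begin{prop}[Main Proposition]\label{prop:main}
Assume the hypotheses of Main Theorem~\ref{main2} or of Main Theorem~\ref{main3}, and let $\eta>0$. There are disjoint closed sets $P_+,P_-\subset X$ with $\capa(P_+\cup P_-)<\eta$, and numbers $\delta_n>0$, $n\in\N$, with the following property. For any closed sets $A_n\subset X$ with $\capa(A_n)<\delta_n$, there is a continuous $c:X\to[-1,1]$ such that
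\begin{enumerate}
\item $\{c>0\}\subset P_+$ and $\{c<0\}\subset P_-$;
\item if $x\in A_n$ and $c^G(x)=c^G(y)$, then $d(x,y)<1/n$.
\end{enumerate}
\end{prop}

It is proved in Section~\ref{sec:proof}. To deduce the main theorems we need two lemmas, which hold for every action of every countable group. Call an equivariant continuous map on $X$ \emph{almost $k$-to-one} if every $\mu\in\M(G)$ has a Borel set of full measure on which the map is at most $k$-to-one.

\begin{lem}\label{lem:almost}
Let $k,D\in\N$ satisfy $(k+1)\dim(X,G)<kD$. There is $\eta>0$ with the following property. For every closed $P\subset X$ with $\capa(P)<\eta$, there is $f\in C(X,[0,1]^D)$ such that $F^G$ is almost $k$-to-one whenever $F\in C(X,[0,1]^D)$ agrees with $f$ outside $P$.
\end{lem}

\begin{proof}
Choose $m'>\dim(X,G)$ with $\gamma:=1-(k+1)m'/(kD)>0$, and put $\eta=\gamma/(3(k+1))$. Fix $P$. For $f\in C(X,[0,1]^D)$, let $R_f$ be the set of $\mathbf x=(x_0,\dots,x_k)\in X^{k+1}$ such that, for all $g,j,j'$,
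\[
gx_j\in P\quad\text{or}\quad gx_{j'}\in P\quad\text{or}\quad f(gx_j)=f(gx_{j'}).
\]
The set $R_f$ is invariant under the diagonal action, and $\{(f,\mathbf x):\mathbf x\in R_f\}$ is closed. Let $\Delta_\eps$ be the open set of tuples with $d(x_j,x_{j'})<\eps$ for some $j\ne j'$. Let $\mathcal O_\eps$ be the set of $f$ such that $\lambda(\Delta_\eps)>\gamma/2$ for every invariant probability measure $\lambda$ on $R_f$.

The set $\mathcal O_\eps$ is open. Indeed, let $f_n\to f$, and let $\lambda_n$ be invariant probability measures on $R_{f_n}$ with $\lambda_n(\Delta_\eps)\le\gamma/2$. Any weak$^*$ limit point $\lambda$ is supported on $R_f$ and has $\lambda(\Delta_\eps)\le\gamma/2$.

To see that $\mathcal O_\eps$ is dense, take $f$ and $N_i$ as in Lemma~\ref{lem:ostrand}. Let $\Omega$ be the set of tuples in $R_f\setminus\Delta_\eps$ with no coordinate in $P$. If $\mathbf x\in\Omega$, then for each $i$ at most one $x_j$ lies outside $N_i$. Thus $\sum_{i,j}1_{N_i}(x_j)\ge kD$ on $\Omega$. If $\lambda$ is an invariant probability measure on $R_f$, its marginals lie in $\M(G)$, so $kD\,\lambda(\Omega)\le(k+1)m'$. Hence
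\[
\lambda(\Delta_\eps)\ge1-\lambda(\Omega)-(k+1)\eta\ge2\gamma/3,
\]
and $f\in\mathcal O_\eps$.

By the Baire category theorem there is $f\in\bigcap_n\mathcal O_{1/n}$. Let $\Delta=\bigcap_n\Delta_{1/n}$, the set of tuples with two equal coordinates. Every invariant probability measure on $R_f$ gives $\Delta$ mass at least $\gamma/2$. Since $\Delta$ is invariant, the mass is in fact $1$; otherwise we could condition on the complement of $\Delta$.

Now let $F=f$ outside $P$, put $\pi=F^G$, and take $\mu\in\M(G)$. Disintegrate $\mu=\int\mu_z\,d\pi_*\mu(z)$ over $\pi$. The relatively independent joining $\int\mu_z^{\otimes(k+1)}\,d\pi_*\mu(z)$ is invariant and supported on $R_f$, hence on $\Delta$. So almost every $\mu_z$ is supported on at most $k$ points. The required set consists of those $x$ for which $\mu_{\pi(x)}$ has an atom at $x$ and is supported on at most $k$ points.
\end{proof}

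The next lemma replaces these null sets, which depend on the measure, by a single closed set.

\begin{lem}\label{lem:minimax}
Let $\pi:X\to([0,1]^D)^G$ be almost $k$-to-one, and let $\eps,\delta>0$. There is a closed set $A\subset X$ with $\capa(A)<\delta$ which meets every $\eps$-separated set of $k+1$ points in a fiber of $\pi$.
\end{lem}

\begin{proof}
If $\M(G)=\varnothing$, take $A=X$. Otherwise let $T$ be the compact set of tuples $(x_0,\dots,x_k)$ in a common fiber with $d(x_j,x_{j'})\ge\eps$ for $j\ne j'$. Let $\Phi$ be the convex set of continuous $\varphi\ge0$ on $X$ with $\sum_j\varphi(x_j)\ge1$ on $T$.

Fix $\mu\in\M(G)$. There are compact sets $C$ with $\mu(C)$ arbitrarily close to $1$ on which $\pi$ is at most $k$-to-one. Then $C^{k+1}$ misses $T$, and so does $O^{k+1}$ for some open $O\supset C$. A continuous $\varphi:X\to[0,1]$ which is $0$ on $C$ and $1$ outside $O$ belongs to $\Phi$. Thus $\inf_{\varphi\in\Phi}\int\varphi\,d\mu=0$.

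The pairing $\int\varphi\,d\mu$ is bilinear and $\M(G)$ is compact and convex. By the minimax theorem there is one $\varphi\in\Phi$ with $\sup_\mu\int\varphi\,d\mu<\delta/(k+1)$. Take $A=\{\varphi\ge1/(k+1)\}$.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{main2} and~\ref{main3}, assuming Proposition~\ref{prop:main}]
Let $D>m=\dim(X,G)$ and $k=\lfloor D/(D-m)\rfloor$. The inequality $k+1>D/(D-m)$ says that $(k+1)m<kD$. Take $\eta$ from Lemma~\ref{lem:almost}, and then $P_\pm$ and $\delta_n$ from Proposition~\ref{prop:main}.

Let $P$ be a closed neighborhood of $P_+\cup P_-$ with $\capa(P)<\eta$, and take $f$ from Lemma~\ref{lem:almost}. Change its first coordinate inside $P$ to obtain $F\in C(X,[0,1]^D)$ with $F_1=1$ on $P_+$ and $F_1=0$ on $P_-$. Then $F^G$ is almost $k$-to-one. Let $A_n$ be the set given by Lemma~\ref{lem:minimax} for $F^G$, $\eps=1/n$ and $\delta=\delta_n$. Let $c$ be the function given by Proposition~\ref{prop:main}, and set
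\[
\widetilde F=(F_1+c,F_2,\dots,F_D):X\to[-1,2]\times[0,1]^{D-1}.
\]
By Proposition~\ref{prop:main}(1), $F_1(x)$ is the point of $[0,1]$ nearest to $F_1(x)+c(x)$. So $\widetilde F(x)$ determines both $F(x)$ and $c(x)$.

Suppose that a fiber of $\widetilde F^G$ contains $k+1$ distinct points. They are $1/n$-separated for some $n$. They lie in a fiber of $F^G$, so one of them is in $A_n$. They also lie in a fiber of $c^G$, which contradicts Proposition~\ref{prop:main}(2). Rescaling the first coordinate completes the proof.
\end{proof}

\section{Rounding along marker subgroups}\label{sec:round}

In this section $\mathcal K$ is as in Main Theorem~\ref{main2}. We show that fractional transport can be imitated by moving sets, with an arbitrarily small loss.

\begin{lem}[Rounding]\label{lem:round}
Let $K\in\mathcal K$, let $f\ge0$ be continuous, and let $\delta>0$. There is a bounded open $E\subset X\times\N$ such that
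\[
\int f\,d\nu\le\nu(E)\le\nu(\overline E)<\int f\,d\nu+\delta\qquad(\nu\in\M(K)).
\]
\end{lem}

\begin{proof}
Choose a $K$-syndetic open set $U$ with $\nu(\overline U)<\delta$ for all $\nu\in\M(K)$. Take a finite partition of unity $(\phi_g)$, indexed by elements of $K$, with $\phi_g$ supported in $g^{-1}U$. The function $h=\sum_gg(\phi_gf)$ is supported in $U$ and has the same integral as $f$ for every $\nu\in\M(K)$. Let $E=\{(x,j):h(x)>j-1\}$. Over each $x$, the set $E$ has at least $h(x)$ points and $\overline E$ has at most $h(x)+1_{\overline U}(x)$.
\end{proof}

For $K\in\mathcal K$, a bounded closed set $A$ and a continuous $f\ge0$, write $A\le_Kf$ if there is a bounded open set $E$ with
\[
A\prec_GE\qquad\text{and}\qquad\nu(\overline E)<\int f\,d\nu\quad(\nu\in\M(K)).
\]
We call $E$ a witness. Note that $A$ may be moved by all of $G$, while the inequality is required for all $K$-invariant measures.

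\begin{lem}\label{lem:calculus}
Let $K,K'\in\mathcal K$ and $\delta>0$. All functions below are continuous and nonnegative.
\begin{enumerate}
\item If $\nu(A)<\int f\,d\nu$ for all $\nu\in\M(K)$, then $A\le_Kf+\delta$.
\item If $A\le_Kf$, then $A\le_{K'}f+\delta$.
\item If $A\le_Kf$, then $A\le_Kgf+\delta$ for every $g\in G$.
\item If $A\le_K\sum_{i=1}^nf_i$, then $A\le_K\sum_{i=1}^ng_if_i+\delta$ for all $g_1,\dots,g_n\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $E$ from Lemma~\ref{lem:round}. Comparison for $K$ gives $A\prec_KE$.

(2) Since $\mathcal K$ is connected and $\delta$ is arbitrary, we may assume that $K$ and $K'$ are adjacent. Let $H$ be an amenable subgroup containing both whose action has comparison. Let $E$ be a witness for $A\le_Kf$, and take $E'$ from Lemma~\ref{lem:round} for $K'$, $f$ and $\delta$. Every $\nu\in\M(H)$ lies in $\M(K)\cap\M(K')$, so
\[
\nu(\overline E)<\int f\,d\nu\le\nu(E').
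\]
Hence $\overline E\prec_HE'$, and $E'$ is a witness for $A\le_{K'}f+\delta$.

(3) The set of $g$ for which the assertion holds for all $A$, $f$ and $\delta$ is closed under products. So we may assume that $g$ normalizes some $K'\in\mathcal K$. By (2) there is a witness $E$ for $A\le_{K'}f+\delta/2$. Since $g$ permutes $\M(K')$, the set $gE$ is a witness for $A\le_{K'}gf+\delta/2$. Apply (2) again to return to $K$.

(4) Put $\delta'=\delta/(3n)$. Let $E$ be a witness for the hypothesis, and take $E_i$ from Lemma~\ref{lem:round} for $K$, $f_i$ and $\delta'$. By comparison, $\overline E\prec_K\bigsqcup_iE_i$. By (1) we have $\overline{E_i}\le_Kf_i+2\delta'$. By (3) there are witnesses $E_i'$ for $\overline{E_i}\le_Kg_if_i+3\delta'$. Then $\bigsqcup_iE_i'$ is the required witness.
\end{proof}

\begin{prop}\label{prop:move}
Let $K\in\mathcal K$ and $a>0$. Let $A$ be bounded and closed with $\mu(A)<a$ for all $\mu\in\M(G)$. Let $B$ be bounded and open with $\nu(B)\ge a$ for all $\nu\in\M(K)$. Then $A\prec_GB$.
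\end{prop}

\begin{proof}
The number of points of $A$ over $x$ is an upper semicontinuous function of $x$. By Dini's theorem there is a continuous $f$, strictly larger than this function, with $\int f\,d\mu<a$ for all $\mu\in\M(G)$. By Lemma~\ref{lem:transport} and compactness, we can write $f=\sum_if_i$ with $\sum_ig_if_i+2\delta\le a$ for some $\delta>0$.

Lemma~\ref{lem:calculus}(1) gives $A\le_K\sum_if_i+\delta$. Treating the constant $\delta$ as one more summand, part (4) gives $A\le_K\sum_ig_if_i+2\delta$. A witness $E$ satisfies $\nu(\overline E)<a\le\nu(B)$ for all $\nu\in\M(K)$. Hence $\overline E\prec_KB$.
\end{proof}

\section{Transport by polynomials}\label{sec:poly}

In this section nothing is rounded. The price is a number of coordinates proportional to the number of generators. It is essential that this number does not depend on $q$ below.

\begin{prop}\label{prop:poly}
Let a group $H$ generated by $s_1,\dots,s_r$ act on a compact metrizable space $Z$. Let $\psi:Z\to\R^q$ be continuous, and let $A\subset Z$ be closed with $\nu(A)<1/q$ for every invariant probability measure $\nu$. Then there is a continuous $c:Z\to\R^{5r+2}$ such that
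\[
x\in A,\quad c^H(x)=c^H(y)\qquad\Longrightarrow\qquad\psi(x)=\psi(y).
\]
\end{prop}

We first describe the idea. Each point of an orbit holds a polynomial of bounded degree, with a prescribed order of vanishing at one real number for each adjacent edge of the Cayley graph. Raising the order at one end of an edge and lowering it at the other moves one degree of freedom across the edge. A non-integer order is realized by a linear condition shared by the two ends, so this can be done continuously. We follow a flow until every point has only $O(r)$ degrees of freedom.

\begin{proof}
\emph{Step 1: the flow.} By Dini's theorem there are continuous functions $\rho:Z\to[0,1]$ and $f\ge0$ such that $\rho=1$ on $A$, $f\ge q$ on $\{\rho>0\}$, and $\int f\,d\nu<1$ for all invariant $\nu$. Lemma~\ref{lem:transport} gives $\sum_i(f_i-g_if_i)>f-1$. Writing each $g_i$ as a word in the generators and telescoping, we bring the left side to the form $\sum_{e=1}^r(W_e-s_eW_e)$ with continuous $W_e$.

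Let $\mathcal E=\{\pm1,\dots,\pm r\}$. For $e>0$ put $s_{-e}=s_e^{-1}$ and $W_{-e}=-s_eW_e$. Then
\begin{equation}\label{eq:flow}
W_e(x)+W_{-e}(s_ex)=0\quad(e\in\mathcal E),\qquad\sum_{e\in\mathcal E}W_e(x)>f(x)-1\ge-1 .
\end{equation}
Fix an integer $M>\max_e\|W_e\|_\infty$. For $t\in[0,1]$ define the orders of vanishing and the degree bound by
\[
u_e(x,t)=M+tW_e(x)\in(0,2M),\qquad n(x)=\sum_{e\in\mathcal E}u_e(x,1)+2r+1 .
\]
By \eqref{eq:flow},
\begin{equation}\label{eq:room}
n(x)-\sum_e\bigl(u_e(x,t)+1\bigr)=(1-t)\sum_eW_e(x)+1\ge0 .
\end{equation}

\emph{Step 2: interpolating polynomials.} Fix an integer $N\ge\max_xn(x)$. Let $\mathcal P$ be the space of real polynomials in $z$ of degree less than $N$, with any norm. For $e\in\mathcal E$ and $j\ge0$, let $\tau_{e,j}(p)$ be the coefficient of $(z-e)^j$ in the expansion of $p$ at the point $e$. Put $J=\{0,\dots,2M-1\}$. Let $\Theta$ be the compact set of parameters $\theta=((u_e)_{e\in\mathcal E},n)$ with $0\le u_e\le2M$ and $\sum_e(u_e+1)\le n\le N$.

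For each $(e,j)\in\mathcal E\times J$ there is a continuous $b_{e,j}:\Theta\to\mathcal P$ such that $\deg b_{e,j}(\theta)<n$ and
\begin{equation}\label{eq:dual}
\tau_{e',j'}\bigl(b_{e,j}(\theta)\bigr)=\begin{cases}1,&(e',j')=(e,j),\\0,&\text{otherwise},\end{cases}\qquad\text{whenever }j'<u_{e'} .
\end{equation}
Indeed, at a given $\theta$, impose these equations for all $j'\le u_{e'}$. There are at most $n$ of them, so Hermite interpolation gives a solution of degree at most $n-1$. This polynomial meets both requirements for all parameters near $\theta$. The requirements are convex, so a partition of unity on $\Theta$ gives $b_{e,j}$.

\emph{Step 3: a path of projections.} Fix $x\in Z$ and $t\in[0,1]$. For $h\in H$ and $(e,j)\in\mathcal E\times J$, put
\[
w_{e,j}(h)=\min\bigl\{1,\max\{0,u_e(hx,t)-j\}\bigr\},\qquad\bar\jmath=2M-1-j .
\]
By \eqref{eq:flow} we have $u_{-e}(s_ehx,t)-\bar\jmath=1-(u_e(hx,t)-j)$. Hence
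\begin{equation}\label{eq:weights}
w_{e,j}(h)+w_{-e,\bar\jmath}(s_eh)=1 .
\end{equation}
For $p\in\ell^\infty(H,\mathcal P)$ define
\[
\Lambda_{e,j}p(h)=w_{e,j}(h)\,\tau_{e,j}(p(h))+w_{-e,\bar\jmath}(s_eh)\,\tau_{-e,\bar\jmath}(p(s_eh)),
\]
and note that $\Lambda_{e,j}p(h)=\Lambda_{-e,\bar\jmath}\,p(s_eh)$. Let $V_{x,t}$ be the common kernel of the operators $\Lambda_{e,j}$. By \eqref{eq:room} the parameter $\theta(h)=((u_e(hx,t))_e,n(hx))$ lies in $\Theta$. Define
\[
Q_{x,t}p(h)=p(h)-\sum_{e,j}\Lambda_{e,j}p(h)\;b_{e,j}(\theta(h)).
\]
If $w_{e,j}(h)>0$, then $j<u_e(hx,t)$, and \eqref{eq:dual} gives
\[
\tau_{e,j}(Q_{x,t}p(h))=\tau_{e,j}(p(h))-\Lambda_{e,j}p(h).
\]
Using this at both ends of the edge, together with \eqref{eq:weights}, we get $\Lambda_{e,j}Q_{x,t}p=0$. Thus $Q_{x,t}$ is a bounded projection onto $V_{x,t}$. It preserves the condition
\begin{equation}\label{eq:degree}
\deg p(h)<n(hx)\qquad(h\in H).
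\end{equation}

The coefficients of $Q_{x,t}$ at $h$ are continuous functions of $(hx,t)$ in the compact space $Z\times[0,1]$. So there is $L\in\N$ such that $\|Q_{x,t'}-Q_{x,t}\|<1$ for all $x$ whenever $|t'-t|\le1/L$. In that case $Q_{x,t'}$ is injective on $V_{x,t}$, since a vector $p\in V_{x,t}$ in its kernel satisfies $p=(Q_{x,t}-Q_{x,t'})p$. Therefore
\[
\Pi_x=Q_{x,1}\,Q_{x,(L-1)/L}\cdots Q_{x,1/L}
\]
maps $V_{x,0}$ injectively into $V_{x,1}$.

\emph{Step 4: the code.} Define
\[
p_x(h)=\rho(hx)\prod_{e\in\mathcal E}(z-e)^M\sum_{i=1}^q\psi_i(hx)z^{i-1}.
\]
At $t=0$ the weights $w_{e,j}$ vanish for $j\ge M$, so $p_x\in V_{x,0}$. If $\rho(hx)>0$, then $n(hx)>2rM+q-1$ by \eqref{eq:flow}. So $p_x$ satisfies \eqref{eq:degree}.

Let $\widetilde p(x)\in\mathcal P$ be the value of $\Pi_xp_x$ at the identity of $H$. It involves only finitely many points of the orbit of $x$, so it is continuous in $x$. The construction is equivariant, so $\Pi_xp_x(h)=\widetilde p(hx)$. Let $c(x)$ consist of $W_1(x),\dots,W_r(x)$, $\rho(x)$, and the values of $\widetilde p(x)$ at the $4r+1$ points $z=r+1,\dots,5r+1$.

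Suppose that $c^H(x)=c^H(y)$. The functions $W_e$ agree along the two orbits. So the spaces $V$, the operators $\Pi$ and the condition \eqref{eq:degree} are the same for $x$ and $y$. Put $p=\Pi_x(p_x-p_y)\in V_{x,1}$ and fix $h\in H$. If $j+1\le u_e(hx,1)$, then $w_{e,j}(h)=1$, so $\tau_{e,j}(p(h))=0$ by \eqref{eq:weights}. Also $p(h)$ vanishes at the $4r+1$ chosen points. Counted with multiplicity, $p(h)$ has at least
\[
\sum_e\lfloor u_e(hx,1)\rfloor+4r+1>\sum_eu_e(hx,1)+2r+1=n(hx)
\]
zeros. By \eqref{eq:degree} it is zero. Hence $p=0$, and injectivity gives $p_x=p_y$. If $x\in A$, then $\rho(y)=\rho(x)=1$, and so $\psi(x)=\psi(y)$.
\end{proof}

\section{Proof of the Main Proposition (Proposition~\ref{prop:main})}\label{sec:proof}

\subsection{Marker subgroups.}
Assume the hypotheses of Main Theorem~\ref{main2}. Fix $K\in\mathcal K$ and $t\in K\setminus\{1\}$. Choose a finite set $F\subset K$ containing $1$ and $t$ with $\#F>2/\eta$. Choose a $K$-syndetic open set $U$ such that the sets $g\overline U$, $g\in F$, are pairwise disjoint. Put $P_+=\overline U$ and $P_-=t\overline U$. Then $\capa(P_+\cup P_-)<\eta$.

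Every $K$-syndetic open set $B$ contains two disjoint $K$-syndetic open sets. Indeed, there is a $K$-syndetic open $V$ with $2\nu(\overline V)<\nu(B)$ for all $\nu\in\M(K)$. Comparison gives $\overline V\times\{1,2\}\prec_KB$, and the images of the two copies are the required sets. Repeating this, we find pairwise disjoint $K$-syndetic open sets $B_1,B_2,\ldots\subset U$.

Cover $X$ by closed sets $C_{n,1},\dots,C_{n,q_n}$ of diameter less than $1/n$, and set
\[
\delta_n=\frac1{q_n}\inf_{\nu\in\M(K)}\nu(B_n)>0 .
\]
Let $A_n$ be closed with $\capa(A_n)<\delta_n$. By Proposition~\ref{prop:move},
\[
\bigcup_{i=1}^{q_n}(A_n\cap C_{n,i})\times\{i\}\prec_GB_n .
\]
Intersect the open sets implementing this with small neighborhoods of the corresponding $C_{n,i}$. We obtain a finite cover of $A_n$ by open sets of diameter less than $1/n$ which have pairwise disjoint translates in $B_n$. Enumerate these sets, for all $n$ together, as $U_1,U_2,\dots$. Their translates $g_lU_l$ are pairwise disjoint subsets of $U$.

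Choose distinct numbers $\beta_l\in(0,1)$, and continuous functions $h_l:X\to[0,2^{-l}]$ which are positive exactly on $g_lU_l$. Define
\[
c=\sum_l\bigl(h_l-\beta_l\,(th_l)\bigr).
\]
This function is continuous, takes values in $[-1,1]$ and satisfies (1). A point $w$ lies in $g_lU_l$ if and only if $c(w)>0$ and $c(tw)=-\beta_lc(w)$. So $c^G(x)$ determines which of the sets $U_l$ contain $x$. This gives (2).\qed

\subsection{Odometer factors.}
Assume the hypotheses of Main Theorem~\ref{main3}, and put $L_n=5r(H_n)+2$. After passing to a subsequence we may assume that
\begin{equation}\label{eq:budget}
\sum_{n\ge1}\frac{L_n}{[G:H_n]}\le\frac1{[G:H_0]}<\eta .
\end{equation}
Let $X_n\subset X$ be the preimage of the coset $H_n\in G/H_n$. It is clopen and $H_n$-invariant. If $T_n$ is a set of coset representatives, then the sets $gX_n$, $g\in T_n$, partition $X$. Each partition refines the previous one. Put $P_+=X_0$ and $P_-=\varnothing$, so that $\capa(P_+)<\eta$. By \eqref{eq:budget} we can choose, by induction on $n$, pairwise disjoint sets
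\[
g_{n,l}X_n\subset X_0\qquad(n\ge1,\ 1\le l\le L_n).
\]

Choose a continuous $\psi_n:X_n\to\R^{q_n}$ such that $\psi_n(x)=\psi_n(y)$ implies $d(gx,gy)<1/n$ for all $g\in T_n$. A sufficiently fine partition of unity will do. Set $\delta_n=1/(q_n[G:H_n])$.

Let $A_n$ be closed with $\capa(A_n)<\delta_n$, and put $A_n'=X_n\cap\bigcup_{g\in T_n}g^{-1}A_n$. If $\nu$ is an $H_n$-invariant probability measure on $X_n$, then the average $\mu$ of the measures $g\nu$, $g\in T_n$, belongs to $\M(G)$. Hence
\[
\nu(A_n')\le[G:H_n]\,\mu(A_n)<1/q_n .
\]
Apply Proposition~\ref{prop:poly} to the action of $H_n$ on $X_n$, with $\psi_n$ and $A_n'$. It gives $c_n:X_n\to\R^{L_n}$. After affine rescaling, the $l$-th coordinate $c_{n,l}$ takes values in an interval $I_{n,l}\subset(0,1/n)$, and all these intervals are pairwise disjoint. Define $c(g_{n,l}x)=c_{n,l}(x)$ for $x\in X_n$, and $c=0$ elsewhere. Then $c$ is continuous and satisfies (1).

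Let $x\in A_n$ and $c^G(x)=c^G(y)$. Choose $g\in T_n$ with $x':=g^{-1}x\in X_n$, and put $y'=g^{-1}y$. Then $x'\in A_n'$. Since $c(g_{n,1}y')=c(g_{n,1}x')\in I_{n,1}$, we have $y'\in X_n$. Reading $c$ at the points $g_{n,l}hx'$ and $g_{n,l}hy'$, $h\in H_n$, shows that $c_n^{H_n}(x')=c_n^{H_n}(y')$. Hence $\psi_n(x')=\psi_n(y')$, and $d(x,y)<1/n$. This gives (2).\qed

\section{Sharpness}\label{sec:sharp}

Part (2) below adapts the tripod obstruction of Lindenstrauss and Tsukamoto \cite{LT14}.

\begin{prop}
\begin{enumerate}
\item If there is an equivariant continuous map $\pi:X\to([0,1]^D)^G$ with zero-dimensional fibers, then $\dim(X,G)\le D$.
\item Let $Y=\varprojlim G/H_n$, where the $H_n$ are decreasing normal subgroups of finite index. Let $T$ be the tripod, the union of three segments at a common endpoint, and let $k\in\N$. Then $X=(T^k)^G\times Y$ satisfies $\dim(X,G)\le k$ and does not embed into $([0,1]^{2k-1})^G$.
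\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\mathcal U$ be a finite open cover of $X$. Every point of the shift has a neighborhood whose preimage is a finite disjoint union of open sets, each inside a member of $\mathcal U$. The shift has dynamical dimension $D$ \cite[Theorem~8.1]{Mey26}. So, given $\eps>0$, these neighborhoods have a finite open refinement $\mathcal V$ whose order has integral less than $D+\eps$ for every invariant measure. Pull $\mathcal V$ back to $X$ and split each member into its disjoint pieces. The resulting cover refines $\mathcal U$ and has order at most $\ord(\mathcal V,\pi(x))$ at $x$.

(2) Distance to the center is a finite-to-one map $T\to[0,1]$. It induces a map $X\to([0,1]^k)^G$ with zero-dimensional fibers, so $\dim(X,G)\le k$ by (1).

Let $\mathbb D$ be the closed unit disc. Map its boundary to $T$ by running out and back along each of the three legs at constant speed. Extend this to a continuous map $\gamma:\mathbb D\to T$. There is $\eps>0$ such that $\gamma(w)$ and $\gamma(-w)$ are at least $\eps$ apart whenever $|w|=1$.

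Suppose that $f^G$ is an embedding, where $f:X\to[0,1]^{2k-1}$. Fix $y\in Y$. By compactness and equivariance there is $\delta>0$ such that
\begin{equation}\label{eq:far}
\sup_{g\in G}\|f(gx,gy)-f(gx',gy)\|>\delta
\end{equation}
whenever $x,x'\in(T^k)^G$ are at least $\eps$ apart in some $T$-coordinate. Choose $n$ such that $\|f(x,y')-f(x,y'')\|<\delta/2$ for all $x$ whenever $y'$ and $y''$ have the same image in $G/H_n$. Let $g_1,\dots,g_N$ represent the cosets of $H_n$.

The $H_n$-fixed points of $(T^k)^G$ form a copy of $T^{kN}$. Compose $\gamma^{kN}:\mathbb D^{kN}\to T^{kN}$ with the map $x\mapsto(f(g_ix,g_iy))_{i\le N}\in\R^{(2k-1)N}$. The boundary of $\mathbb D^{kN}$ is a sphere of dimension $2kN-1\ge(2k-1)N$. By the Borsuk--Ulam theorem there are $H_n$-fixed points $x,x'$, at least $\eps$ apart in some coordinate, with $f(g_ix,g_iy)=f(g_ix',g_iy)$ for all $i$. If $g\in g_iH_n$, then $gx=g_ix$ and $gx'=g_ix'$, while $gy$ and $g_iy$ have the same image in $G/H_n$. So the supremum in \eqref{eq:far} is at most $\delta$, a contradiction.
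\end{proof}

Since $k/(2k-1)\to1/2$, the condition $m<D/2$ cannot be replaced by $m<\alpha D$ for any $\alpha>1/2$.

\end{document}
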